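\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\cL}{\mathcal L}

\title{Finite-sample error estimation and universality\\ for unregularized robust M-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec and Koriyama proved that an observable quantity $\hat R$ consistently estimates the out-of-sample error $R$ of an unregularized robust M-estimator, under Gaussian design, proportional asymptotics and a smoothness assumption on the noise. For Gaussian design, we prove an exponential bound on $R/\hat R$ with absolute constants. It holds for all $n>p$, every nonzero noise vector, and every convex loss with a Lipschitz derivative and a unique minimum at zero. In the proportional regime this removes the assumption on the noise and gives the rate $n^{-1/2}$. If the second derivative of the loss is continuous almost everywhere, as for the Huber loss, we also obtain a central limit theorem with an observable variance, and consistency for all designs generated by iid entries of finite variance. The main tool is an exact likelihood ratio between the regression problems with $p$ and $p+k$ features.
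\end{abstract}

\noindent\textbf{Keywords:} Robust regression, Huber loss, risk estimation, Kac--Rice formula, universality.

\section{Introduction}

M-estimators with a bounded score were proposed by Huber \cite{huber} as a protection against outliers. When the number of features is comparable to the sample size, their error does not vanish, and it depends in an intricate way on the loss and on the unknown noise distribution \cite{ekbbly,dm}. To compare losses, or to report the accuracy of a fit, one must estimate this error from the data.

We work in the linear model $y=X\beta^\star+\epsilon$ with $X=G\Sigma^{1/2}\in\R^{n\times p}$, $1\le p<n$ and $\Sigma\succ0$. The matrix $G$ has iid entries with mean $0$ and variance $1$, and is independent of $\epsilon$. The design is called Gaussian if these entries are normal. For a convex loss $\rho$ with derivative $\psi$, let
\[
\hat\beta\in\argmin_{\beta\in\R^p}\sum_{i=1}^n\rho\bigl((y-X\beta)_i\bigr),\qquad
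R=\|\Sigma^{1/2}(\hat\beta-\beta^\star)\|^2 .
\]
With $r=y-X\hat\beta$, $\bpsi=\psi(r)$ and $D=\diag(\psi'(r))$, the estimate of $R$ studied in \cite{bk} is
\begin{equation}\label{eq:Rhat}
\hat R=\frac{p\|\bpsi\|^2}{\tr[V]^2},\qquad V=D-DX(X^\top DX)^{+}X^\top D .
\end{equation}
Here $V$ is the closed form of the Jacobian $\partial\bpsi/\partial y$; see Remark~\ref{rm:jac}. For the Huber loss and Gaussian design, $\tr[V]$ is the number of inliers minus $p$.

Theorem 1 of Bellec and Koriyama \cite{bk} states that $\hat R=R+o_P(1)$ for Gaussian design as $p/n\to\gamma\in(0,1)$. It assumes that $\psi$ is bounded and Lipschitz, that $\psi^2/\|\psi\|_\infty^2+\psi'$ is bounded away from zero, and that the noise has an independent additive component with a density $e^{-\phi}$, where $\phi''$ is bounded. Their simulations suggest three extensions: that the smooth component is unnecessary, that the fluctuations have order $n^{-1/2}$, and that the design need not be Gaussian. We establish all three.

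\subsection{Results at a glance}

Our main result, Theorem~\ref{th:main}, is non-asymptotic. For Gaussian design and any nonzero noise vector,
\begin{equation}\label{eq:glance}
\PP\Bigl(\bigl|(R/\hat R)^{1/2}-1\bigr|>\delta,\ \tr[V]\ge m\Bigr)\le5\exp\Bigl(-\frac{\delta^2\min(p,m)}{128}\Bigr)
\end{equation}
for all $m>0$ and $\delta\in(0,1]$. The condition $\tr[V]\ge m$ can be checked on the data. In the proportional regime it holds with $m$ of order $n$, so that $\hat R=R+O_P(n^{-1/2})$ (Theorem~\ref{th:rate}).

The other two results assume that $\psi'$ is continuous almost everywhere. Theorem~\ref{th:clt} shows that the rate is exact:
\[
\frac{\log(\hat R/R)}{\hat\sigma}\to^d\mathcal N(0,1),\qquad
\hat\sigma^2=\frac2p+\frac{4\tr[V^2]}{\tr[V]^2}.
\]
Theorem~\ref{th:univ} shows that $\hat R$ is consistent for every entry distribution with mean $0$ and variance $1$.

\subsection{Related work}

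The limit $\alpha^2$ of $R$ under Gaussian design is described by the system
\begin{equation}\label{eq:system}
\begin{split}
\alpha^2\gamma&=\E\bigl[(\alpha Z+W-\prox[\kappa\rho](\alpha Z+W))^2\bigr],\\
\alpha\gamma&=\E\bigl[(\alpha Z+W-\prox[\kappa\rho](\alpha Z+W))Z\bigr],
\end{split}
\end{equation}
where $Z\sim\mathcal N(0,1)$ is independent of a noise variable $W$ \cite{ekbbly,dm,tah}. We use the following case of \cite[Theorem 2.1]{exist}. If $\rho$ is convex, Lipschitz and differentiable with $\argmin\rho=\{0\}$, if $\gamma\in(0,1)$ and if $\PP(W\ne0)>0$, then \eqref{eq:system} has a unique solution $(\alpha,\kappa)\in(0,\infty)^2$.

Estimates like $\hat R$ were introduced for penalized M-estimators in \cite{ofs,bs}, with error bounds that rely on strong convexity or sparsity. Unregularized estimators with smooth losses are treated in \cite{obs,resamp}, and \cite{bag} identifies the limit of $\tr[V]/n$ for regularized estimators. The recent papers \cite{alo1,alo2} obtain the rate $n^{-1/2}$ for approximate leave-one-out and mean-field criteria, with Lipschitz scores and arbitrary noise. They require a strongly convex penalty, and their constants depend on its modulus. We know of no earlier bound like \eqref{eq:glance}, and of no limit law for $\hat R/R$.

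The results of the previous paragraph concern Gaussian designs. For other designs, universality of the error of ridge-regularized robust regression is proved in \cite{ek,hs}, under higher moment conditions. Unregularized Huber regression is treated in \cite{zvz}, which also allows heteroscedastic noise. That paper assumes a design of bounded normalized operator norm, finite noise variance, and a restricted secant condition that it justifies heuristically. In our homoscedastic model, Theorem~\ref{th:univ} needs none of these conditions.

\subsection{Comparison across dimensions}

The proof in \cite{bk} adds a vanishing ridge penalty, and uses the smoothness of the noise to remove it from $\tr[V]$. We instead compute the exact law of the fit. Its density depends on $p$ only through an explicit factor and the $(p-1)$-th derivative of a real-rooted polynomial. The likelihood ratio between $p+1$ and $p$ features turns out to be close to $(R/\hat R)^{1/2}$. Likelihood ratios have mean at most one, so adding or removing many features bounds both tails of $R/\hat R$.

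Several ingredients have precedents. The density is a Kac--Rice formula, a tool applied to empirical risk minimization in \cite{ams}. The determinant-tilted law of the design given the fit appears in \cite{alo1,alo2}. The relation between curvatures, random subspaces and Gaussian tubes is classical in conic integral geometry \cite{amel,mt}, and Lemma~\ref{lm:dom} is a tube formula of this kind. For universality we use Lindeberg's method on delocalized vectors, as in \cite{hs,ms}, a vanishing ridge penalty, as in \cite{bk}, and spectral concentration, as in \cite{gz}.

\subsection{Organization}

Section~\ref{sec:est} states the theorems, and Section~\ref{sec:tune} applies them to the choice of a loss. Section~\ref{sec:outline} presents the key lemmas. The appendices complete the proofs.

\subsection{Notation}

Scalar functions act on vectors componentwise, and $\|\cdot\|$ is the Euclidean norm. We set $\psi'(x)=0$ where $\psi$ is not differentiable, and $\hat R=\infty$ if $\tr[V]=0$. We write $e_k(A)$ for the $k$-th elementary symmetric function of the eigenvalues of $A$, $\chi_p$ for a chi variable with $p$ degrees of freedom, and $\varphi$ for the standard normal density on $\R^n$. The positive constants $c,C$ may change between lines. ``With high probability'' means with probability tending to one. Empirical laws converge weakly, in probability.

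\section{Estimation of the out-of-sample error}\label{sec:est}

\begin{assumption}\label{as:loss}
The loss $\rho$ is convex and differentiable, $\argmin\rho=\{0\}$, and $\psi$ is $1$-Lipschitz.
\end{assumption}
\begin{assumption}\label{as:prop}
We have $p/n\to\gamma\in(0,1)$, the function $\psi$ is bounded, and the $\epsilon_i$ are iid with a law $F_\epsilon\neq\delta_0$. The loss, $F_\epsilon$ and the law of $G_{11}$ do not depend on $n$.
\end{assumption}
\begin{assumption}\label{as:cont}
The discontinuities of $\psi'$ form a Lebesgue-null set.
\end{assumption}

The Lipschitz constant is a normalization, since $R$ and $\hat R$ are unchanged when $\rho$ is multiplied by a positive constant. Assumption~\ref{as:prop} allows discrete noise and noise without moments. Assumption~\ref{as:cont} holds for every piecewise $C^1$ score, including the Huber and pseudo-Huber scores.

\begin{remark}\label{rm:jac}
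If $\psi$ is differentiable at the residuals and $X^\top DX\succ0$, differentiating $X^\top\bpsi=0$ gives $V=\partial\bpsi/\partial y$. This equality also holds almost surely for Gaussian design and noise with a density, which covers the setting of \cite{bk}. Indeed, $y\mapsto\bpsi$ is Lipschitz \cite[Proposition 4.1]{ofs}, and by Lemma~\ref{lm:law} the rows with $D_{ii}>0$ span $\R^p$. Hence $\hat\beta$ is pointwise Lipschitz at almost every $y$, and so differentiable almost everywhere by Stepanov's theorem. The almost-everywhere chain rule then gives the formula for $V$.
\end{remark}

Put $m_*=\sqrt p\,\|\bpsi\|/\sqrt R$, so that $(R/\hat R)^{1/2}=\tr[V]/m_*$.

\begin{theorem}\label{th:main}
Let the design be Gaussian, let Assumption~\ref{as:loss} hold, and let $\epsilon\ne0$ almost surely. For all $1\le p<n$, $m>0$ and $\delta\in(0,1]$,
\[
\PP\Bigl(\bigl|(R/\hat R)^{1/2}-1\bigr|>\delta,\ \max(\tr[V],m_*)\ge m\Bigr)\le5\exp\Bigl(-\frac{\delta^2\min(p,m)}{128}\Bigr).
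\]
\end{theorem}

The proof is in Appendix~\ref{app:tail}. The noise may be deterministic or dependent, and the loss may depend on $n$. Both terms in the minimum are needed. For the square loss, $\tr[V]=n-p$ and $R/\hat R$ is distributed as $(n-p)^2\chi_p^2/(p\,\chi^2_{n-p}\chi^2_{n-p+1})$ with independent factors. Its logarithm fluctuates on the scale $\min(p,n-p)^{-1/2}$.

\begin{theorem}\label{th:rate}
Let the design be Gaussian and let Assumptions~\ref{as:loss} and \ref{as:prop} hold. There are $c,C>0$, depending on $(\gamma,\rho,F_\epsilon)$, such that for all large $n$ and all $\delta\in(0,1]$,
\[
\PP\bigl(|(R/\hat R)^{1/2}-1|>\delta\bigr)\le Ce^{-c\delta^2n}.
\]
Moreover, $\hat R=R+O_P(n^{-1/2})$.
\end{theorem}

This is also proved in Appendix~\ref{app:tail}. It strengthens \cite[Theorem 1]{bk} and drops Assumptions 1(3) and 2 of that paper.

\begin{theorem}\label{th:clt}
Let the design be Gaussian and let Assumptions~\ref{as:loss}--\ref{as:cont} hold. Put $\hat\sigma^2=2/p+4\tr[V^2]/\tr[V]^2$. Then $n\hat\sigma^2$ converges in probability to a positive constant, and
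\[
\log(\hat R/R)/\hat\sigma\to^d\mathcal N(0,1).
\]
\end{theorem}

The proof is in Appendix~\ref{app:clt}. Thus $[\hat Re^{-z\hat\sigma},\hat Re^{z\hat\sigma}]$, with $z$ a normal quantile, is an asymptotically exact confidence interval for $R$. For the Huber loss, $V$ is a projection and $\hat\sigma^2=2/p+4/\tr[V]$.

\begin{theorem}\label{th:univ}
Let $G$ have iid entries with mean $0$ and variance $1$, and let Assumptions~\ref{as:loss} and \ref{as:prop} hold. For any choice of the minimizer $\hat\beta$, we have $R\to^p\alpha^2$, where $\alpha$ solves \eqref{eq:system} with $W\sim F_\epsilon$. If Assumption~\ref{as:cont} also holds, then $\hat R=R+o_P(1)$.
\end{theorem}

The proof is in Appendix~\ref{app:univ}. We do not obtain a rate for non-Gaussian designs. We also leave open whether Theorem~\ref{th:clt} holds without Assumption~\ref{as:cont}.

\section{Adaptive tuning of the loss}\label{sec:tune}

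Consider $N$ losses satisfying Assumption~\ref{as:loss}, with associated quantities $(R_k,\hat R_k,V_k)$. Fix $m>0$, and let $\hat k$ minimize $\hat R_k$ over $\mathcal K=\{k:\tr[V_k]\ge m\}$.

\begin{corollary}
Let the design be Gaussian, let $\epsilon\neq0$ almost surely, and let $\delta\in(0,1)$. With probability at least $1-5Ne^{-\delta^2\min(p,m)/128}$, either $\mathcal K$ is empty or
\[
R_{\hat k}\le\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^2\min_{k\in\mathcal K}R_k .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{th:main} and a union bound, with this probability $(1-\delta)^2\hat R_k\le R_k\le(1+\delta)^2\hat R_k$ for all $k\in\mathcal K$.
\end{proof}

For example, under Assumption~\ref{as:prop}, take the losses $u^2\rho(\cdot/u)$ for $N=e^{o(n)}$ values of $u$ in a compact subinterval of $(0,\infty)$. The constants in the proof of Lemma~\ref{lm:apriori} are uniform over this family, so with high probability $\tr[V_k]\ge cn$ for every $k$. Minimizing $\hat R_k$ therefore achieves $\min_kR_k$ up to a factor $1+O_P(\sqrt{\log(2N)/n})$.

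\section{Outline of the proof}\label{sec:outline}

Let $\hat h=\Sigma^{1/2}(\hat\beta-\beta^\star)$, so that $R=\|\hat h\|^2$. With $g_i$ the rows of $G$, the vector $\hat h$ minimizes
\[
\cL_G(h)=\frac1n\sum_{i=1}^n\bigl[\rho(\epsilon_i-g_i^\top h)-\rho(\epsilon_i)\bigr].
\]
We may replace $X$ by $G$ in the formula for $V$, and $0\preceq V\preceq I$. In this section the design is Gaussian, Assumption~\ref{as:loss} holds, and $\epsilon\ne0$ is fixed.

\subsection{The law of the fit}

For $v\in\R^n$, write $\bpsi=\psi(\epsilon-v)$ and $D=\diag(\psi'(\epsilon-v))$, and let
\[
M=\{v\notin\{0,\epsilon\}:v^\top\bpsi=0\}.
\]
For $(v,t)\in M\times(0,\infty)$, put
\[
g=v/t,\qquad\nu=\bpsi/\|\bpsi\|,\qquad P=I-\nu\nu^\top,\qquad\lambda=t/\|\bpsi\|.
\]
When $g^\top Dg>0$, also put
\[
\tilde D=D-\frac{Dgg^\top D}{g^\top Dg},\qquad A=P\tilde DP,\qquad f(s)=\det(I+sA).
\]
Then $0\preceq A\preceq I$ and $Ag=A\nu=0$. None of these definitions involves $p$. We evaluate them at $v=G\hat h$ and $t=\|\hat h\|$, where $m_*=\sqrt p/\lambda$. Finally, let $\bar V=PVP$. By eigenvalue interlacing, the traces of $\bar V$ and $\bar V^2$ are within $1$ of those of $V$ and $V^2$.

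\begin{lemma}\label{lm:law}
Almost surely $\hat h$ is unique, $G^\top DG\succ0$ and $G\hat h\in M$. There is a measure $\mu$ on $\{(v,t):g^\top Dg>0\}$, not depending on $p$, such that for every $1\le p<n$ the pair $(G\hat h,\|\hat h\|)$ has the $\mu$-density
\[
q_p=a_p\lambda^{p-1}f^{(p-1)}(0),\qquad a_p=\frac{\sqrt{2\pi}\,2^{1-p/2}}{\Gamma(p/2)} .
\]
Moreover,
\begin{equation}\label{eq:cond}
\E[\det(I+s\bar V)\mid v,t]=f^{(p-1)}(s)/f^{(p-1)}(0).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:law}. For $j\ge n$ the formula gives $q_j=0$, because $A$ has rank at most $n-2$. Hence $\int q_j\,d\mu\le1$ for all $j\ge1$.

\subsection{Adding and removing features}

We have $a_p/a_{p+k}=\E\chi_p^k$. Comparing the coefficients of $s^k$ in \eqref{eq:cond} therefore gives
\begin{equation}\label{eq:LR}
\E[\Lambda_k\mid v,t]=\frac{q_{p+k}}{q_p},\qquad\text{where}\quad\Lambda_k=\frac{\lambda^kk!\,e_k(\bar V)}{\E\chi_p^k}.
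\end{equation}
In particular, $\E\Lambda_k=1$ for $k<n-p$. The case $k=1$ is an exact form of $R\approx\hat R$: whatever the loss and the noise, if $p\le n-2$ then
\[
\E\bigl[\sqrt R\,\tr[\bar V]/\|\bpsi\|\bigr]=\E\chi_p .
\]
Tail bounds come from large values of $k$, through the following elementary fact.

\begin{lemma}\label{lm:poly}
Let $0\preceq A\preceq I$ and $f(s)=\det(I+sA)$. Suppose $f^{(j-1)}(0)>0$, and put $T_j=f^{(j)}(0)/f^{(j-1)}(0)$. Then
\[
\frac{f^{(j-1)}(s)}{f^{(j-1)}(0)}=\prod_i(1+s\omega_i)\quad\text{with}\quad\omega_i\in[0,1],\quad\sum_i\omega_i=T_j .
\]
If $T_j>0$, then with $S_j=\sum_i\omega_i^2$,
\[
T_{j+1}=T_j-S_j/T_j\in[T_j-1,T_j],\qquad|S_{j+1}-S_j|\le1 .
\]
\end{lemma}
\begin{proof}
The roots of $f$ lie in $(-\infty,-1]$. By Rolle's theorem the same holds for its derivatives, and the roots of consecutive derivatives interlace. This gives the product formula and the last bound. The coefficient of $s^2$ gives $T_jT_{j+1}=T_j^2-S_j$.
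\end{proof}

In this notation,
\begin{equation}\label{eq:step}
q_{j+1}/q_j=\lambda T_j/\E\chi_j,\qquad\sqrt{j-1}\le\E\chi_j\le\sqrt j .
\end{equation}
Since $T_j$ varies slowly, a deviation of $\lambda T_p$ from $\sqrt p$ makes $q_{p+k}/q_p$ or $q_{p-k}/q_p$ exponentially large. In turn, \eqref{eq:cond} shows that $\tr[\bar V]$ has Poisson-type tails around $T_p$. This is the proof of Theorem~\ref{th:main}.

\subsection{Limits and other designs}

Theorem~\ref{th:clt} follows by reading $\E\Lambda_k=1$, with $k\approx s\sqrt n$, as a moment generating function. To show that $n\hat\sigma^2$ converges we need the limiting law of the residuals, which the next lemma provides.

\begin{lemma}\label{lm:dom}
There is an absolute constant $C$ such that $\xi=g-\sqrt p\,\nu$ satisfies $\PP(\xi\in E)\le C\sqrt p\int_E\varphi$ for every Borel set $E\subset\R^n$.
\end{lemma}

The proof is in Appendix~\ref{app:clt}. For Theorem~\ref{th:univ}, Lindeberg's method produces a near-minimizer with the Gaussian limiting behavior. The main work is then to show, without strong convexity, that the minimizer is close to it.

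\appendix

\section{Proof of Lemma~\ref{lm:law}}\label{app:law}

\paragraph{Step 1: $M$ is a Lipschitz hypersurface.}
The function $F(v)=v^\top\bpsi(v)$ satisfies $F(v')-F(v)=(\bpsi(v')-\Delta v)^\top(v'-v)$ for some diagonal $\Delta$ with $0\preceq\Delta\preceq I$. At a point of $M$, every such $\Delta$ satisfies
\[
(\bpsi-\Delta v)^\top(\bpsi-v)=\|\bpsi\|^2-\bpsi^\top\Delta v+v^\top\Delta v\ge\tfrac34\|\bpsi\|^2>0 .
\]
So near that point $F$ increases at a linear rate in a fixed direction, and $M$ is locally a Lipschitz graph.

In a Lipschitz chart, the chain rule $d\bpsi=-D\,dv$ holds almost everywhere. This uses the fact that a Lipschitz function has zero gradient almost everywhere on the preimage of a null set. Hence the nonzero vector $\bpsi-Dv$ is normal to $M$, almost everywhere for the surface measure $\mathcal H$. The Jacobian of $(v,t)\mapsto g$ is therefore
\[
J_0=\frac{t^{1-n}\,g^\top Dg}{\|\bpsi-Dv\|}.
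\]
We define $\mu(dv,dt)=\varphi(g)J_0\,\mathcal H(dv)\,dt$.

\paragraph{Step 2: a parametrization of the solutions.}
Write $G=(x,Y)$, where $x$ is the first column. To $(v,s,Z)\in M\times(\R\setminus\{0\})\times\R^{n\times(p-1)}$ we associate
\[
w=Z^\top\nu,\qquad Y=PZ,\qquad x=sv-Yw,\qquad h=(1,w)/s .
\]
Then $Gh=v$ and $G^\top\bpsi=0$. This is a bijection onto the pairs $(G,h)$ such that $h$ minimizes $\cL_G$, $h_1\ne0$ and $Gh\notin\{0,\epsilon\}$. Its inverse is $v=Gh$, $s=1/h_1$, $Z=Y+\nu w^\top$.

The map $(v,s,Z)\mapsto G$ is locally Lipschitz. Using $d\nu=-PD\,dv/\|\bpsi\|$, we find
\begin{align*}
P\,dY&=P\,dZ-d\nu\,w^\top,& dw&=dZ^\top\nu+Z^\top d\nu,\\
dY^\top\nu&=Y^\top D\,dv/\|\bpsi\|,& dx+dY\,w&=s\,dv+v\,ds-Y\,dw .
\end{align*}
The first line is a shear of the source coordinates, and $dx\mapsto dx+dY\,w$ is a shear of the target. So the Jacobian $J$ is that of
\[
(dv,ds,dw)\mapsto\bigl(s\,dv+v\,ds-Y\,dw,\ Y^\top D\,dv/\|\bpsi\|\bigr)
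\]
on $T_vM\times\R^p$. Letting $dv$ range over $\R^n$ and appending the output $(\bpsi-Dv)^\top dv$ multiplies the determinant by $\|\bpsi-Dv\|$. Taking the Schur complement of the block $sI_n$, and using $\bpsi^\top(v,Y)=0$, we get
\[
J=\frac{|s|^{n-p}\det\bigl((v,Y)^\top D(v,Y)\bigr)}{\|\bpsi\|^{p-1}\|\bpsi-Dv\|}
=\frac{|h_1|^{p-n+2}\det(G^\top DG)}{\|\bpsi\|^{p-1}\|\bpsi-Dv\|}.
\]

\paragraph{Step 3: nondegeneracy.}
Minimizers exist because $\rho$ is coercive. Almost surely $G^\top\psi(\epsilon)\neq0$ and $\epsilon$ is not in the range of $G$, so every minimizer has $Gh\in M$. By the area formula \cite[\S3.2]{fed}, the set where $J$ vanishes or is undefined has a null image. Applying this with each coordinate of $h$ in the role of $h_1$, we see that almost surely $G^\top DG\succ0$ at every minimizer.

If $h$ and $h'$ are both minimizers, then $\rho$ is affine between their $i$-th residuals for every $i$. This forces $g_i^\top(h-h')=0$ whenever $D_{ii}>0$, so $h=h'$. By rotational invariance, $\hat h/\|\hat h\|$ is uniform on the sphere, and $\hat h_1\neq0$ almost surely.

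\paragraph{Step 4: integration.}
Let $t=\|h\|$ and $u=h/t$, and let the columns of $Q$ be an orthonormal basis of $u^\perp$. For fixed $(v,h)$, write $G=gu^\top+BQ^\top$, where the $p-1$ columns of $B$ lie in $\nu^\perp$. The last $p-1$ rows of $Q$ have determinant $\pm u_1$. Hence
\[
ds\,dZ=ds\,dw\,dY=|h_1|^{-p-1}\,(|h_1|/t)^{n-1}\,dh\,dB ,
\]
and the powers of $h_1$ cancel against $J$. Also $\|G\|_F^2=\|g\|^2+\|B\|_F^2$, and two successive Schur complements give
\[
\det(G^\top DG)=g^\top Dg\cdot\det(B^\top AB),\qquad\bar V=A-AB(B^\top AB)^{-1}B^\top A .
\]
Apply the area formula and write $dh=t^{p-1}dt\,du$. Since $|S^{p-1}|(2\pi)^{-(p-1)/2}=a_p$, we obtain for every Borel $\Phi\ge0$
\begin{equation}\label{eq:KR}
\E\,\Phi(v,t,\bar V)=a_p\int\lambda^{p-1}\,\E_B\bigl[\det(B^\top AB)\,\Phi(v,t,\bar V)\bigr]\,d\mu .
\end{equation}
As $A=PAP$, we may take $B$ to be a standard Gaussian $n\times(p-1)$ matrix.

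For $s>-1$, the matrix determinant lemma gives
\[
\det(B^\top AB)\det(I+s\bar V)=f(s)\det\bigl(B^\top A(I+sA)^{-1}B\bigr).
\]
By the Cauchy--Binet formula, $\E\det(B^\top HB)=(p-1)!\,e_{p-1}(H)$ for symmetric $H$. If $\omega_i$ are the eigenvalues of $A$, the right-hand side thus has mean
\[
(p-1)!\sum_{|I|=p-1}\ \prod_{i\in I}\omega_i\prod_{i\notin I}(1+s\omega_i)=f^{(p-1)}(s).
\]
Substituting this in \eqref{eq:KR} gives the density $q_p$ (take $s=0$) and the polynomial identity \eqref{eq:cond}. \qed

\section{Proofs of Theorems~\ref{th:main} and \ref{th:rate}}\label{app:tail}

\subsection{Proof of Theorem~\ref{th:main}}

Condition on $\epsilon$, and put $\ell=\min(p,m)$ and $T=T_p$. We first show that each of the events
\begin{equation}\label{eq:events}
\{T\ge(1+\delta)m_*,\ T\ge m\},\qquad\{T\le(1-\delta)m_*,\ m_*\ge m\}
\end{equation}
has probability at most $\frac32e^{-\delta^2\ell/20}$. Let $k=\lfloor\delta\ell/8\rfloor$; we may assume $k\ge1$.

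On the first event, Lemma~\ref{lm:poly} gives $\lambda T_{p+j}\ge(1+\delta)(1-\delta/8)\sqrt p$ for $0\le j<k$, while $\E\chi_{p+j}\le(1+\delta/16)\sqrt p$. By \eqref{eq:step}, $q_{p+k}/q_p\ge(1+\delta/2)^k$.

On the second event, $\lambda T_{p-j}\le\lambda(T+j)\le(1-7\delta/8)\sqrt p$ for $1\le j\le k$, while $\E\chi_{p-j}\ge(1-\delta/4)\sqrt p$. So $q_{p-k}/q_p\ge(1+\delta/2)^k$.

Both ratios have mean at most one. Markov's inequality bounds each probability by $(1+\delta/2)^{-k}\le\frac32e^{-\delta^2\ell/20}$, as claimed.

Next let $U=\tr[\bar V]$. For $s>-1$ and $x\in[0,1]$ we have $1+sx\ge(1+s)^x$. Hence \eqref{eq:cond} and Lemma~\ref{lm:poly} give
\[
\E[(1+s)^U\mid v,t]\le\E[\det(I+s\bar V)\mid v,t]\le e^{sT}.
\]
The Chernoff bounds for a Poisson variable of mean $T$ therefore apply. Conditionally on $(v,t)$,
\begin{equation}\label{eq:poisson}
\PP(U\ge x)\le e^{-(x-T)^2/(2x)}\quad(x\ge T),\qquad
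\PP(U\le x)\le e^{-(T-x)^2/(2T)}\quad(x\le T).
\end{equation}

We may assume $\delta m\ge8$, since otherwise the theorem is trivial. The event in the theorem is covered by two cases.

\emph{Case 1: $\tr[V]\ge m':=\max(m,(1+\delta)m_*)$.} Then $U\ge m'-1\ge(1-\delta/8)m'$. If $T\ge(1-\delta/4)m'$, the first event in \eqref{eq:events} occurs with parameters $(\delta/2,3m/4)$. Otherwise \eqref{eq:poisson} bounds the conditional probability by $e^{-\delta^2m/128}$.

\emph{Case 2: $\tr[V]<(1-\delta)m_*$ and $m_*\ge m$.} If $T\le(1-\delta/2)m_*$, the second event in \eqref{eq:events} occurs with parameters $(\delta/2,m)$. Otherwise $U\le(1-\delta/2)T$ and $T\ge m/2$, and \eqref{eq:poisson} gives the bound $e^{-\delta^2m/16}$.

The four bounds sum to at most $5e^{-\delta^2\ell/128}$. \qed

\subsection{Proof of Theorem~\ref{th:rate}}

By the next lemma, $R\le C$ and $m_*\ge cn$ with probability at least $1-Ce^{-cn}$. The theorem then follows from Theorem~\ref{th:main} with $m=cn$.

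\begin{lemma}\label{lm:apriori}
Under the assumptions of Theorem~\ref{th:rate}, for large $n$ and with probability at least $1-Ce^{-cn}$, both $t=\|\hat h\|$ and $\|\bpsi\|/\sqrt n$ lie in $[c,C]$.
\end{lemma}
\begin{proof}
Each event below fails with probability at most $Ce^{-cn}$. The extreme singular values of an $N\times p$ Gaussian matrix lie in $[\sqrt N-\sqrt p-x,\sqrt N+\sqrt p+x]$ with probability at least $1-2e^{-x^2/2}$ \cite[Theorem II.13]{ds}. In particular, $\|G\|_{op}\le3\sqrt n$.

For a set $J$ of at least $(1-\eta)n$ rows, apply this bound to the projection of $G_J$ orthogonal to $\epsilon_J$. For small $\eta,\theta>0$ depending on $\gamma$, a union bound shows that all these matrices have smallest singular value at least $\theta\sqrt n$. Consequently, for every $h$,
\begin{equation}\label{eq:spread}
\text{$Gh$ and $\epsilon-Gh$ each have at least $\eta n$ entries of modulus at least $\theta\|h\|$.}
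\end{equation}

Since $F_\epsilon\ne\delta_0$, we have $\|\psi(\epsilon)\|\ge c\sqrt n$, and hence $\|G^\top\psi(\epsilon)\|\ge cn$. On the other hand, $\|G^\top\psi(\epsilon)\|=\|G^\top(\psi(\epsilon)-\bpsi)\|\le9nt$. So $t\ge c$. Then \eqref{eq:spread} gives $\|\bpsi\|\ge c\sqrt n$, because $|\psi|$ is bounded below away from the origin. The upper bound on $\|\bpsi\|$ is immediate.

Finally, choose $a,a'>0$ with $\rho(x)-\rho(0)\ge a|x|-a'$, and put $K=a+\|\psi\|_\infty$ and $O=\{i:|\epsilon_i|>Q\}$. Bound the terms of $\cL_G$ below by coercivity outside $O$ and by the Lipschitz property on $O$. With \eqref{eq:spread}, this gives
\[
0\ge n\cL_G(\hat h)\ge a\|v\|_1-K\sqrt{|O|}\,\|v\|-(a'+KQ)n\ge nt\bigl(a\eta\theta-3K\sqrt{|O|/n}\bigr)-(a'+KQ)n .
\]
For a large constant $Q$ the last bracket is at least $a\eta\theta/2$, so $t\le C$.
\end{proof}

\section{Proof of Theorem~\ref{th:clt}}\label{app:clt}

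\subsection{Proof of Lemma~\ref{lm:dom}}

On $\{g^\top Dg>0\}$ we have $J_0>0$, so tangent vectors can be parametrized by $dg$. Suppose $dg\perp\nu$. Then $dv=t\,dg+g\,dt$ is orthogonal to $\bpsi$, and tangency to $M$ gives $g^\top D\,dv=0$. Hence $D\,dv=t\tilde D\,dg$ and $d\nu=-\lambda A\,dg$. As $d\nu\perp\nu$ for every $dg$, the Jacobian of $(v,t)\mapsto\xi$ is $J_0\det(I+\sqrt p\,\lambda A)$.

This map is injective on $\{g^\top Dg>0\}$. Let $L(v)=\sum_i\rho(\epsilon_i-v_i)$, and let $(v,t)$ and $(v',t')$ give the same $\xi$, with $L(v')\le L(v)$. Convexity and $v^\top\bpsi=0$ give $\nu^\top g'\ge0$. Thus $-\sqrt p=\nu^\top\xi\ge-\sqrt p\,\nu^\top\nu'$, so $\nu=\nu'$ and $g=g'$. Both $t$ and $t'$ minimize $s\mapsto L(sg)$, and $g^\top Dg>0$ forces $t=t'$.

Now $\varphi(g)=e^{p/2}\varphi(\xi)$, and
\[
q_p=a_p(p-1)!\,e_{p-1}(\lambda A)\le a_p(p-1)!\,p^{-(p-1)/2}\det(I+\sqrt p\,\lambda A).
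\]
The area formula gives the lemma with the constant $a_p(p-1)!\,p^{-(p-1)/2}e^{p/2}$. By Stirling's formula, this is equivalent to $2\sqrt{\pi p}$. \qed

\subsection{Limits of the residuals and of the traces}

Let $(\alpha,\kappa)$ solve \eqref{eq:system}. Put $r_*=\prox[\kappa\rho](W+\alpha Z)$ and $\cL_*=\E[\rho(r_*)-\rho(W)]$. The proximal map is the inverse of $x\mapsto x+\kappa\psi(x)$, so it is bi-Lipschitz and $r_*$ has a density. Gaussian integration by parts in the second equation of \eqref{eq:system} gives
\begin{equation}\label{eq:gap}
\gamma=\E\Bigl[\frac{\kappa\psi'(r_*)}{1+\kappa\psi'(r_*)}\Bigr]<\PP(\psi'(r_*)>0).
\end{equation}

\begin{lemma}\label{lm:limit}
Under the assumptions of Theorem~\ref{th:rate}, $\|\hat h\|\to^p\alpha$, $\cL_G(\hat h)\to^p\cL_*$, and the empirical law of $r$ converges to the law of $r_*$.
\end{lemma}
\begin{proof}
Put $\hat\kappa=\sqrt p\,\lambda$. The definition of $\xi$ gives
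\[
r=\prox[\hat\kappa\rho](\epsilon-t\xi),\qquad\|\hat\kappa\bpsi\|^2=pt^2,\qquad-\xi^\top(\hat\kappa\bpsi)=pt .
\]
These are the equations \eqref{eq:system} for the empirical law of $(\epsilon_i,-\xi_i)$.

For a standard Gaussian vector, deviations of bounded empirical averages, and of the squared norm divided by $n$, have exponentially small probability. By Lemma~\ref{lm:dom} the same holds for $\xi$, conditionally on $\epsilon$. So the empirical law of $(\epsilon_i,-\xi_i)$ converges to the law of $(W,Z)$, and $\|\xi\|^2\le2n$ with high probability.

By Lemma~\ref{lm:apriori}, $(t,\hat\kappa)$ stays in a compact subset of $(0,\infty)^2$. The function $\psi(\prox[\kappa\rho](x))$ is bounded and jointly continuous in $(\kappa,x)$, so every limit point of $(t,\hat\kappa)$ solves \eqref{eq:system}. By uniqueness, $(t,\hat\kappa)\to^p(\alpha,\kappa)$. Hence the empirical law of $(\epsilon_i,r_i)$ converges to the law of $(W,r_*)$. The limit of $\cL_G(\hat h)$ follows, since $\rho$ is Lipschitz and $\|v\|^2=O_P(n)$.
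\end{proof}

The next lemma allows any design, as it is used again in Appendix~\ref{app:univ}. Let $G'$ be obtained from $G$ by zeroing the entries larger than $\log n$ in modulus, then centering and scaling to variance one. Its entries are $O(\log n)$, and $\E(G_{11}-G'_{11})^2\to0$.

We use two standard results. The first is Talagrand's inequality \cite{tal}: a convex $1$-Lipschitz function of independent variables in $[-K,K]$ deviates from its median by more than $x$ with probability at most $4e^{-x^2/(16K^2)}$. The second is the Marchenko--Pastur theorem \cite{sb}: if $H$ is a deterministic diagonal matrix whose entries lie in $[0,1]$ and have empirical law converging to $\pi$, then the spectral law of $G^\top HG/n$ converges to a limit that depends only on $(\gamma,\pi)$.

\begin{lemma}\label{lm:trace}
Let $G$ have iid entries with mean $0$ and variance $1$, and let $p/n\to\gamma\in(0,1)$. Let $D$ be a random diagonal matrix, possibly dependent on $G$, whose entries lie in $[0,1]$ and have empirical law converging to $\pi$, where $\pi((0,1])>\gamma$. Then $V=D-DG(G^\top DG)^+G^\top D$ is such that $\tr[V]/n$ and $\tr[V^2]/n$ converge in probability to constants depending only on $(\gamma,\pi)$.
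\end{lemma}
\begin{proof}
We first extend the Marchenko--Pastur theorem to matrices $H$ that depend on $G$. For $a\ge0$, consider $n^{-1}\sum_j(s_j-a)_+$, where the $s_j$ are the singular values of $H^{1/2}G/\sqrt n$. This function of $G$ is convex, and $n^{-1}$-Lipschitz in the Frobenius norm. Replacing $G$ by $G'$, and rounding $H^{1/2}$ to multiples of $1/n$, changes it by $o_P(1)$ uniformly in $H$. For each of the $(n+1)^n$ rounded matrices, a deviation $\delta$ from the median has probability at most $4\exp(-c\delta^2n^2/\log^2n)$. So the function is within $o_P(1)$ of a deterministic function of $H$, uniformly in $H$. These functions of $a$ determine the spectral law, which proves the extension.

For $\tau>0$, let $V_\tau=D-DG(G^\top DG+n\tau I)^{-1}G^\top D$. For $s\ge0$,
\[
\det(I+sV_\tau)=\det(I+sD)\,\frac{\det\bigl(G^\top D(I+sD)^{-1}G/n+\tau I\bigr)}{\det(G^\top DG/n+\tau I)} .
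\]
Since $\|G\|_F^2=O_P(n^2)$, it follows that $n^{-1}\log\det(I+sV_\tau)$ has a limit depending only on $(\gamma,\pi,s,\tau)$.

Next, $V\preceq V_\tau$ and $\tr[V_\tau-V]\le\tau\tr[(G^\top DG/n+\tau I)^{-1}]$. The limiting spectral law of $G^\top DG/n$ is supported away from zero. Indeed, it can be computed with Gaussian $G$ and deterministic $D$, where it suffices to apply the singular value bound to the more than $(\gamma+c)n$ rows with $D_{ii}\ge c$. Letting $\tau\to0$, we find that $n^{-1}\log\det(I+sV)$ has a limit depending only on $(\gamma,\pi,s)$. This quantity equals $s\tr[V]/n-s^2\tr[V^2]/(2n)+O(s^3)$ with an absolute constant, and the lemma follows.
\end{proof}

\subsection{The central limit theorem}

By Lemma~\ref{lm:limit} and Assumption~\ref{as:cont}, the empirical law of the $D_{ii}$ converges to the law of $\psi'(r_*)$. Lemma~\ref{lm:trace} applies by \eqref{eq:gap}. The limit of $\tr[V]/n$ is positive by Theorem~\ref{th:main} and Lemma~\ref{lm:apriori}. So $n\hat\sigma^2\to^p4\sigma^2$ for a constant $\sigma>0$. By Theorem~\ref{th:rate}, the sequence $X_n=\frac{\sqrt n}2\log(R/\hat R)$ is tight. We work on $\{\epsilon\ne0\}$, whose probability tends to one.

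Fix $s>0$ and let $k=\lfloor s\sqrt n\rfloor$. Apply Lemma~\ref{lm:poly} to $\bar V$, so that $T_1=\tr[\bar V]$, $S_1=\tr[\bar V^2]$ and $k!\,e_k(\bar V)=T_1\cdots T_k$. If $T_1\ge cn$, then $T_{j+1}=T_1-jS_1/T_1+O(j^2/n)$ for $j\le2k$. Also $\log\E\chi_p^k=\frac k2\log p+\frac{k^2}{4p}+o(1)$. Hence, uniformly on $\{T_1\ge cn\}$,
\begin{equation}\label{eq:LAN}
\log\Lambda_k=k\log\frac{\lambda T_1}{\sqrt p}-\frac{k^2}2\Bigl(\frac{S_1}{T_1^2}+\frac1{2p}\Bigr)+o(1),
\end{equation}
and the same holds with $2k$ in place of $k$. In particular, $\log\Lambda_k=sX_n-s^2\sigma^2/2+o_P(1)$.

Let $\Omega=\{\lambda\le K/\sqrt n\}$ for a large constant $K$. This event is determined by $(v,t)$. By \eqref{eq:LR}, $\E[\Lambda_k1_\Omega]$ is the probability of $\Omega$ in the problem with $p+k$ features. By Lemma~\ref{lm:apriori}, $\Omega$ has probability tending to one in both problems.

If $\lambda T_1\le\sqrt p$, then $\Lambda_k\le p^{k/2}/\E\chi_p^k\le1$ for $k\geq2$. Otherwise, on $\Omega$ we have $T_1\ge cn$, and \eqref{eq:LAN} gives $\Lambda_k^2\le C\Lambda_{2k}$. Since $\E\Lambda_{2k}\le1$, the variables $\Lambda_k1_\Omega$ are bounded in $L^2$, and so uniformly integrable.

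Every weak limit $X_\infty$ of $X_n$ therefore satisfies $\E e^{sX_\infty}=e^{s^2\sigma^2/2}$ for all $s>0$. By analytic continuation, $X_\infty\sim\mathcal N(0,\sigma^2)$. \qed

\section{Proof of Theorem~\ref{th:univ}}\label{app:univ}

Let $\|Y\|_{2\to1}=\sup_{\|h\|\le1}\|Yh\|_1$. If $Y\in\R^{n\times p}$ has iid centered entries of variance $\varsigma^2$, symmetrization and contraction give $\E\|Y\|_{2\to1}\le(n+2\sqrt{np})\varsigma$. Thus
\begin{equation}\label{eq:21}
\E\|G'\|_{2\to1}\le3n,\qquad\|G-G'\|_{2\to1}=o_P(n).
\end{equation}
In this appendix $g_i$ and $x_j$ are the rows and columns of $G'$. We write $\cL=\cL_{G'}$ and $\bpsi[h]=\psi(\epsilon-G'h)$. Let $\mathcal B$ be the centered ball of radius $b=\alpha+1$. By \eqref{eq:21}, $\sup_{\mathcal B}|\cL-\cL_G|=o_P(1)$.

\paragraph{Step 1: delocalized vectors.}
Let $\mathcal D=\{h\in\mathcal B:\|h\|_\infty\le n^{-2/5}\}$. For Lipschitz $F:\R^2\to\R^d$ and bounded Lipschitz $\Phi$, put
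\[
H(h)=\Phi\Bigl(\|h\|,\ \frac1n\sum_iF(\epsilon_i,g_i^\top h)\Bigr).
\]
We claim that $\E\inf_{\mathcal D}H$ changes by $o(1)$ when $G'$ is replaced by a Gaussian matrix.

By mollification, we may assume that $F$ and $\Phi$ have bounded derivatives of orders one to three. Replace $\mathcal D$ by a $\theta$-net of at most $(1+2b/\theta)^p$ points; by \eqref{eq:21} this costs $O(\theta)$. Replace the minimum by $-(n\beta)^{-1}\log\sum_he^{-n\beta H(h)}$; this costs at most $\beta^{-1}\log(1+2b/\theta)$. For $k\le3$, the $k$-th derivative of $nH$ in a single matrix entry is $O(n^{-2k/5})$. So the soft minimum has third derivatives $O_\beta(n^{-11/5})$. Swapping the $np$ entries one at a time costs $O_\beta(n^{-1/5}\log n)$. Letting $n\to\infty$, then $\beta\to\infty$, then $\theta\to0$ proves the claim.

For Gaussian design, the minimizer has a uniform direction, so it lies in $\mathcal D$ with high probability and satisfies Lemma~\ref{lm:limit}. Take $\Phi$ to be the distance, capped at one, from the limits of $\|h\|$, of $\cL(h)$ and of finitely many bounded Lipschitz averages of the residuals. A diagonal argument gives a random $\tilde h\in\mathcal D$ such that
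\begin{equation}\label{eq:tilde}
\|\tilde h\|\to^p\alpha,\qquad\cL(\tilde h)\to^p\cL_*,\qquad\text{the empirical law of $\epsilon-G'\tilde h$ tends to that of $r_*$.}
\end{equation}
Taking $H=-\min(1,(\cL_*-\cL)_+)$ gives $\inf_{\mathcal D}\cL\ge\cL_*-o_P(1)$.

\paragraph{Step 2: leaving out one column.}
For $\tau\ge0$, let $\cL_\tau=\cL+\tau\|\cdot\|^2/2$. Let $h^j_\tau$ be its minimizer of least norm over $\{h\in\mathcal B:h_j=0\}$; this vector is independent of $x_j$. By Hoeffding's inequality, with high probability
\[
\zeta:=\max_j|x_j^\top\bpsi[h_\tau^j]|/n\le n^{-1/2}\log^2n .
\]
Convexity and the optimality of $h^j_\tau$ give, for all $h\in\mathcal B$,
\begin{equation}\label{eq:loo}
\cL_\tau(h)\ge\cL_\tau(h_\tau^j)-\zeta|h_j|+\tau h_j^2/2 .
\end{equation}
For $\tau>0$, the minimizer of $\cL_\tau$ over $\mathcal B$ thus has coordinates at most $2\zeta/\tau$ in modulus, and lies in $\mathcal D$ with high probability. Hence $\min_{\mathcal B}\cL\ge\inf_{\mathcal D}\cL-\tau b^2/2$. As $\tau$ is arbitrary, Step 1 gives $\min_{\mathcal B}\cL\to^p\cL_*$.

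Let $h^\circ$ be the point of the segment $[\tilde h,\hat h]$ that lies in $\mathcal B$ and is closest to $\hat h$. By convexity, $\cL_G(h^\circ)\le\cL_G(\tilde h)$. Write $h^j=h^j_0$, and let $\mathcal F=\{\tilde h,h^\circ,h^1,\dots,h^p\}$. Using \eqref{eq:loo} with $\tau=0$, we get $\max_{\mathcal F}\cL-\min_{\mathcal B}\cL=o_P(1)$.

Let $\bar h$ minimize $\cL$ over $\mathcal B$. As $\psi$ is nondecreasing and $1$-Lipschitz, $\cL(h)-\cL(\bar h)\ge\|\bpsi[h]-\bpsi[\bar h]\|^2/(2n)$ on $\mathcal B$. Therefore
\begin{equation}\label{eq:close}
\max_{h,h'\in\mathcal F}\|\bpsi[h]-\bpsi[h']\|^2=o_P(n).
\end{equation}

\paragraph{Step 3: the fits agree on more than $p$ rows.}
By \eqref{eq:gap}, we can fix $\delta_0>0$ with $\PP(\psi'(r_*)>0)>\gamma+4\delta_0$. Let $d(u,c)$ be the diameter of $\{x:|\psi(x)-u|\le c\}$. If $\psi'(x)>0$, then $d(\psi(x),c)\to0$ as $c\to0$. Given $\theta>0$, choose $c$ with $\PP\bigl(d(\psi(r_*),2c)\le\theta\bigr)>\gamma+4\delta_0$, and put
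\[
I(h)=\{i:d(\bpsi[h]_i,c)\le\theta\}.
\]
The set $\{d(\cdot,c)\le\theta\}$ contains the open $c$-neighborhood of $\{d(\cdot,2c)\le\theta\}$. Moreover, if $i\in I(h)$ and $|\bpsi[h]_i-\bpsi[h^\circ]_i|\le c$, then $|g_i^\top(h-h^\circ)|\le\theta$. So for any $\eta>0$, \eqref{eq:tilde} and \eqref{eq:close} imply that with high probability, simultaneously for all $h\in\mathcal F$,
\begin{equation}\label{eq:agree}
|I(h)|\ge(\gamma+4\delta_0)n,\qquad\#\{i\in I(h):|g_i^\top(h-h^\circ)|>\theta\}\le\eta n .
\end{equation}

\paragraph{Step 4: $h^\circ$ has no large coordinate.}
Fix a constant $K$ such that, for large $n$, $\PP(|G'_{11}|>K)\le\delta_0/2$ and the variance of $G'_{11}$ given $|G'_{11}|\le K$ is at least $1/2$. With high probability, all the sets $O_j=\{i:|G'_{ij}|>K\}$ have at most $\delta_0n$ elements.

Condition on $\epsilon$, on $O_j$ and on the columns other than $x_j$. This fixes $I(h^j)$. Let $J\subset I(h^j)\setminus O_j$ satisfy $|J|\ge p+\delta_0n$, and consider the distance from $(x_j)_J$ to the span of the other columns restricted to $J$. It is a convex $1$-Lipschitz function of independent variables in $[-K,K]$, with second moment at least $\delta_0n/2$. By Talagrand's inequality, it exceeds $\sqrt{\delta_0n}/2$ with probability at least $1-e^{-c'n}$, where $c'$ depends only on $(\delta_0,K)$.

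For small $\eta\le\delta_0$, a union bound covers all $j$ and all such $J$ obtained by deleting at most $\eta n$ elements of $I(h^j)\setminus O_j$. Delete the exceptional indices in \eqref{eq:agree}. Since $h^j_j=0$, we get
\[
|h^\circ_j|\sqrt{\delta_0n}/2\le\|(G'(h^\circ-h^j))_J\|\le\theta\sqrt n\qquad\text{for all }j .
\]
As $\theta$ is arbitrary, $\|h^\circ\|_\infty=o_P(1)$.

\paragraph{Step 5: $h^\circ$ is close to $\tilde h$.}
Put $\Delta=h^\circ-\tilde h$, and choose a deterministic $\eta_n\to0$ such that $\|\Delta\|_\infty\le\eta_n$ with high probability. Fix $\delta,K'>0$, and let $\mathcal S$ be the set of unit vectors with $\|u\|_\infty\le\eta_n/\delta$. By Lindeberg's central limit theorem, $g_i^\top u$ tends to $\mathcal N(0,1)$ uniformly over $u\in\mathcal S$. For $\theta_0\in(0,1)$, take a $\theta_0$-net in $\mathcal S$ of at most $(3/\theta_0)^p$ points.

Suppose that $\|\Delta\|>\delta$ and $\|G'\|_{2\to1}\le K'n$. Apply \eqref{eq:agree} with $h=\tilde h$, $\theta=\delta\theta_0$ and $\eta=\delta_0$. The vector $u=\Delta/\|\Delta\|\in\mathcal S$ then satisfies $|g_i^\top u|\le\theta_0$ for at least $(\gamma+3\delta_0)n$ indices. The nearest net point $u'$ satisfies $|g_i^\top u'|\le(1+K'/\delta_0)\theta_0$ for at least $(\gamma+2\delta_0)n$ indices. For large $n$, the probability that some net point has this property is at most
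\[
(3/\theta_0)^p\,2^n\bigl((1+K'/\delta_0)\theta_0\bigr)^{(\gamma+2\delta_0)n}.
\]
This tends to zero if $\theta_0$ is small. By \eqref{eq:21}, $\limsup\PP(\|\Delta\|>\delta)\le3/K'$. As $K'$ is arbitrary, $\|\Delta\|=o_P(1)$.

\paragraph{Step 6: conclusion.}
We now have $\|h^\circ\|\to^p\alpha<b$. So with high probability $h^\circ$ is interior to $\mathcal B$, which means $h^\circ=\hat h$. This proves $R\to^p\alpha^2$.

By \eqref{eq:21}, $\|G\hat h-G'\tilde h\|_1=o_P(n)$, so the empirical law of $r$ converges to the law of $r_*$. Hence $\|\bpsi\|^2/n\to^p\E\psi(r_*)^2$. Under Assumption~\ref{as:cont}, Lemma~\ref{lm:trace} and \eqref{eq:gap} show that $\tr[V]/n$ has the same positive limit as for Gaussian design. Thus $\hat R$ has the same limit as for Gaussian design, which is $\alpha^2$ by Theorem~\ref{th:rate} and Lemma~\ref{lm:limit}. \qed

\end{document}
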